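# Absorption beyond the free components: a Peterson–Thom theorem for free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutonnet and Houdayer proved that the component $M_1$ of an amalgamated free product absorbs every amenable subalgebra with expectation that has a large intersection with it. We extend this in two directions. In any free product of separable Connes-embeddable tracial algebras, we prove absorption for *every* maximal amenable subalgebra that does not intertwine into a component. For arbitrary amalgamated free products, of any type, we remove the expectation hypotheses, weaken the intersection hypothesis to one that is optimal for free products, and prove a structure theorem that needs no intersection at all.

## 1. Introduction

Let $(M,E)=M_1*_BM_2$ be an amalgamated free product of σ-finite von Neumann algebras with respect to faithful normal conditional expectations. Subalgebras are unital von Neumann subalgebras, *amenable* means injective, and $\preceq$ is Popa's intertwining relation. A subalgebra is *with expectation* if it is the range of a faithful normal conditional expectation. We fix a free ultrafilter $\omega$ on $\mathbb N$.

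### Known results

Following Popa [P1] and Houdayer–Ueda [HU], Boutonnet and Houdayer proved the following.

> **Theorem [BH].** Let $Q\subset M$ be with expectation and amenable relative to $M_1$. If $Q\cap M_1\subset M_1$ is with expectation and $Q\cap M_1\npreceq_{M_1}B$, then $Q\subset M_1$.

The strongest later results that I know all concern tracial algebras.

* Houdayer and Ioana [HI, Theorem E] replace amenability by $Q'\cap M^\omega\npreceq_{M^\omega}B^\omega$, for separable $M$.
* Hayes, Jekel, Nelson and Sinclair [HJNS, Theorem A] replace it by vanishing of the 1-bounded entropy $h(Q:M)$, for $B=\mathbb C$ and Connes-embeddable $M_i$.
* Ariza Mejía, Chifan, Fernández Quero and Ioana [ACFI] prove amenable absorption for $L(H)\subset L(G)$ when $H$ is hyperbolically embedded in $G$.

In these results the absorbing algebra is a free component or a subgroup algebra. Say that a tracial algebra has the *Peterson–Thom property* if any two amenable subalgebras with diffuse intersection generate an amenable algebra. Equivalently, every diffuse maximal amenable subalgebra is absorbing.

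Free group factors have this property, as conjectured in [PT], by work of Hayes [H2] combined with [BeC] or [BoC]. The paper [HJK1] treats interpolated free group factors and deduces that their maximal amenable subalgebras are coarse. I know of no such theorem for general free products. The recent paper [HJK2] proposes a random matrix conjecture which its authors expect to have applications to free products.

### New results

We call the following the **embeddable case**: $B=\mathbb C$, the state $E=\tau$ is a trace, and $M_1,M_2$ have separable preduals and embed trace-preservingly into $R^\omega$. No amenability, exactness or factoriality is assumed.

**Theorem A.** *In the embeddable case, let $N\subset M$ satisfy $h(N:M)\le0$. Let $z\in N'\cap M$ be a nonzero projection with $Nz\npreceq_MM_1$ and $Nz\npreceq_MM_2$. Then $Nz$ is amenable.*

**Corollary B.** *In the embeddable case, the following hold.*

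1. *Let $P\subset M$ be any maximal amenable subalgebra with $P\npreceq_MM_i$ for $i=1,2$. If $Q\subset M$ is amenable, or merely $h(Q:M)\le0$, and $Q\cap P$ is diffuse, then $Q\subset P$. Moreover, $L^2(M)\ominus L^2(P)$ embeds in a multiple of the coarse bimodule $L^2(P)\otimes L^2(P)$.*
2. *If $M$ fails the Peterson–Thom property, then so does some corner $p\,\mathbb M_n(M_i)\,p$.*
3. *If each $M_i$ is amenable or is a $\mathrm{II}_1$ factor with the Peterson–Thom property, then $M$ has the Peterson–Thom property.*

Part 1 applies, for example, inside $L(\mathrm{SL}_3(\mathbb Z)*\mathbb Z)$, which embeds in no free group factor.

Now let the amalgamated free product be arbitrary. Call a subalgebra $A\subset M_1$ **non-split over $B$** if there is no nonzero bounded $M_1$-$A$-bimodular map
$$L^2(M_1)\otimes_BL^2(M_1)\longrightarrow L^2(M_1).$$
This notion involves no expectation onto $A$. It holds whenever $A$ contains a subalgebra $A_0$ that is with expectation in $M_1$ and satisfies $A_0\npreceq_{M_1}B$ (Lemma 3.2).

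**Theorem C.** *Let $Q\subset M=M_1*_BM_2$ be a subalgebra, not assumed to be with expectation. Suppose that one of the following holds.*

* **(C1)** *$Q$ is amenable.*
* **(C2)** *$Q$ is amenable relative to $M_1$ or to $M_2$, in the sense of [BH].*
* **(C3)** *In the Ocneanu ultrapower there is a unitary $u\in Q'\cap M^\omega$ with $E^\omega(xuy)=0$ for all $x,y\in M$.*
* **(C4)** *We are in the embeddable case and $h(Q:M)\le0$.*

*Then:*

**(a)** *If $Q\cap M_1$ is non-split over $B$, then $Q\subset M_1$.*

**(b)** *With no hypothesis on $Q\cap M_1$, there is a possibly empty family of partial isometries $v_j\in M$, with $v_jv_l^*=0$ for $j\ne l$ and $v_jQv_l^*\subset M_1$ for all $j,l$, such that*
$$L^2(M)\ominus\bigoplus_jL^2(M_1)v_j$$
*is an $M_1$-$Q$-bimodule that embeds in $L^2(M_1)\otimes_BL^2(M)$.*

Case (C2) of (a) contains the theorem of [BH]. Case (C1) shows that an amenable $M_1$ with $M_1\npreceq_{M_1}B$ is maximal among **all** amenable subalgebras of $M$. The results of [HU, BH] give maximality only among those with expectation.

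Case (C3) extends [HI, Theorem E] to algebras of arbitrary type. Indeed, the hypothesis there implies (C3), by Popa's criterion and a diagonal argument. Case (C4) of (a) recovers [HJNS, Theorem A] for separable algebras.

If $M$ is tracial and $Q\npreceq_MM_1$, all the $v_j$ in (b) vanish, because $\bigoplus_j L^2(M_1)v_j$ has left $M_1$-dimension at most one. For $B=\mathbb C$, the whole $M_1$-$Q$-bimodule $L^2(M)$ is then coarse.

For free products, the intersection hypothesis is exactly the right one.

**Proposition D.** *Let $B=\mathbb C$ and $M_2\ne\mathbb C$, with arbitrary faithful normal states. Let $A\subset M_1$ be amenable. Every amenable subalgebra of $M$ containing $A$ lies in $M_1$ if and only if $A$ is non-split over $\mathbb C$.*

**Scope of Theorem A.** I do not know whether traciality or embeddability can be dropped. Arbitrary amalgams cannot be allowed. The group $\mathrm{SL}_2(\mathbb Z[1/p])$ is an amalgam of two copies of $\mathrm{SL}_2(\mathbb Z)$ [Se], and it is generated by its two amenable triangular subgroups. Their intersection has unbounded orbits on the Bass–Serre tree, so its von Neumann algebra intertwines into neither component.

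### Method and credit

All the proofs pass through one object, a *ping-pong pair*. It is an operator version of an invariant probability measure on the Bass–Serre tree and its ends. Applying a non-normal map to a first-letter projection is the idea of [BH], which builds on [BCa].

Section 4 adapts the classical averaging along geodesic rays; compare [Oz]. Section 5 uses the concentration argument of [HJNS] and Hayes's idea [H2] of comparing two independent random models. The new point there is that a ping-pong pair is defined by inequalities that involve only moments. It therefore survives the approximation of $M_1$ and $M_2$ by matrices, although that approximation does not preserve operator norms.

## 2. Ping-pong pairs

Write $i'=3-i$ and $M_i^\circ=M_i\cap\ker E$. Fix a faithful normal state $\varphi=\varphi\circ E$, with vector $\xi_\varphi\in L^2(M)$. Put $\rho(y)\xi=\xi y=Jy^*J\xi$, and $\langle M,Q\rangle=\rho(Q)'$ for any subalgebra $Q$. Let $e_B,e_{M_1}$ be the Jones projections. They commute with $J$, so for example $e_{M_1}(\xi_\varphi y)=\xi_\varphi E_{M_1}(y)$.

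For a normal left $B$-module $H$, we realize $L^2(M_i)\otimes_BH$ as the separation and completion of $M_i\odot H$ for the form
$$\langle x\otimes\xi,y\otimes\eta\rangle=\langle E(y^*x)\xi,\eta\rangle.$$

**Definition.** A *ping-pong pair for $Q\subset M$* consists of positive operators $T_1,T_2$ on $L^2(M)$ that commute with $B$ and $\rho(Q)$, have sum $1$, and satisfy
$$\Big\|\sum_{j=1}^n x_jT_ix_j^*\Big\|\le\big\|[E(x_j^*x_l)]_{j,l}\big\|\qquad(i=1,2;\ n\geq 1;\ x_1,\dots,x_n\in M_i).\tag{1}$$

**Lemma 2.1.** *For such a pair, $W_i(x\otimes\xi)=xT_i^{1/2}\xi$ defines an $M_i$-$Q$-bimodular contraction $W_i:L^2(M_i)\otimes_BL^2(M)\to L^2(M)$.*

*Proof.* Let $x=(x_1,\dots,x_n)$ be a row over $M_i$, and put $G=[E(x_j^*x_l)]$. Apply (1) to the row $x(G+\varepsilon)^{-1/2}$. Since $T_i$ commutes with $B$, the row operator $xT_i^{1/2}(G+\varepsilon)^{-1/2}$ is a contraction. Letting $\varepsilon\to0$ gives
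$$\Big\|\sum_j x_jT_i^{1/2}\xi_j\Big\|\le\Big\|\sum_j x_j\otimes\xi_j\Big\|.$$
Bimodularity is clear. ∎

Let $\Lambda_1$ be the projection onto the closed span of the vectors $w\xi_\varphi$, where $w$ is a reduced word beginning in $M_2^\circ$. Put $\Lambda_2=1-\Lambda_1$. From the Fock space description of $L^2(M)$:

* $\Lambda_i$ commutes with $B$, and $\Lambda_ix\Lambda_i=E(x)\Lambda_i$ for $x\in M_i$;
* $\Lambda_1$ commutes with $\rho(M_1)$, and $\Lambda_1+e_B$ commutes with $\rho(M_2)$.

Since $\|\sum_j x_j\Lambda_ix_j^*\|=\|[\Lambda_ix_j^*x_l\Lambda_i]\|$, the projections $\Lambda_i$ satisfy (1).

**Proposition 2.2.** *Each of (C1), (C2) and (C3) gives a ping-pong pair for $Q$.*

*Proof.* It suffices to find an $M$-bimodular unital completely positive (ucp) map $\Psi:\langle M,M_1\rangle\to\mathbb B(L^2(M))$ such that $\Psi(\Lambda_1)$ commutes with $\rho(Q)$. Then $T_i=\Psi(\Lambda_i)$ is a ping-pong pair.

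*(C1).* The algebra $\langle M,Q\rangle$ is injective and contains $M$. Use a conditional expectation $\mathbb B(L^2(M))\to\langle M,Q\rangle$.

*(C2).* The definition of a pair is symmetric in the two indices, so we may assume that $Q$ is amenable relative to $M_1$. This means that there is a conditional expectation $\Phi:\langle M,M_1\rangle\to Q$ which is faithful and normal on $M$.

The Stinespring space $\langle M,M_1\rangle\otimes_\Phi L^2(Q)$ carries commuting left $\langle M,M_1\rangle$- and right $Q$-actions. It contains $M\otimes_\Phi L^2(Q)\cong L^2(M)$ as an $M$-$Q$-subbimodule. Let $\Psi$ be the compression of the left action to this subspace.

*(C3).* Represent $u$ by unitaries $u_n\in M$, and let $\Psi(X)$ be the weak limit of $\rho(u_n)^*X\rho(u_n)$ along $\omega$. Fix $\xi,\eta\in\xi_\varphi M$ and put
$$\beta(y)=\lim_\omega\big\langle[\Lambda_1,\rho(y)](\xi u_n),\eta u_n\big\rangle\qquad(y\in M).$$
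For $q\in Q$, the commutators $[u_n,q]$ tend $*$-strongly to zero along $\omega$. Hence $\beta(q)=\langle[\Psi(\Lambda_1),\rho(q)]\xi,\eta\rangle$, and it suffices to prove $\beta=0$.

Suppose $y$ is a product of elements of $M_1\cup M_2$. By the Leibniz rule, $[\Lambda_1,\rho(y)]$ is a finite linear combination of operators $\rho(y')e_B\rho(y'')$ with $y',y''\in M$. Writing $\xi=\xi_\varphi x$, we have
$$e_B(\xi u_ny'')=\xi_\varphi E(xu_ny'')\to0.$$
So $\beta(y)=0$.

For general $y$,
$$|\beta(y)|\le\|\eta\|\lim_\omega\|\xi u_ny\|+\|\xi\|\lim_\omega\|\eta u_ny^*\|.$$
Here $\lim_\omega\|\xi u_ny\|^2=\varphi^\omega(xuyy^*u^*x^*)$, and there is a similar formula for $\eta$. As $\varphi^\omega$ and the inclusion $M\subset M^\omega$ are normal, $\beta$ is $*$-strongly continuous on bounded sets. Kaplansky's density theorem gives $\beta=0$. ∎

Case (C4) is treated in Proposition 5.1.

## 3. Absorption in arbitrary amalgamated free products

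**Proposition 3.1.** *If $Q$ has a ping-pong pair, then conclusions (a) and (b) of Theorem C hold.*

*Proof.* The spaces $K_i=\ker T_i$ are orthogonal, since $T_1+T_2=1$. For a contraction $x\in M_i^\circ$, applying (1) to the family $(1,x)$ gives $xT_ix^*\le T_{i'}$. As $M_i^\circ$ is self-adjoint, it follows that
$$M_i^\circ K_{i'}\subset K_i.$$
Hence a reduced word $w$ that begins and ends in $M_2^\circ$ maps $K_1$ into $K_2$.

Consider the $M_1$-$Q$-subbimodule
$$H_0=(\operatorname{ran}W_1)^\perp=\{\xi:M_1\xi\subset K_1\}.$$
For $w$ as above and $a,a'\in M_1$, we have $awa'H_0\perp H_0$. The elements $awa'$ span a σ-weakly dense subspace of $\ker E_{M_1}$. Therefore
$$\langle x\xi,\eta\rangle=\langle E_{M_1}(x)\xi,\eta\rangle\qquad(x\in M,\ \xi,\eta\in H_0).\tag{2}$$

We deduce the following:
$$\text{if }v,v'\in M\text{ and }\xi_\varphi v,\ \xi_\varphi v'\in H_0,\text{ then }vQv'^*\subset M_1.\tag{3}$$
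Indeed, let $q\in Q$ and $x\in\ker E_{M_1}$. By (2), $\langle x\xi_\varphi vq,\xi_\varphi v'\rangle=0$, that is, $\xi_\varphi vqv'^*\perp x^*\xi_\varphi$. Thus $\xi_\varphi vqv'^*\in L^2(M_1)$, and so $vqv'^*=E_{M_1}(vqv'^*)$.

*(a).* The restriction of $e_{M_1}W_1$ to $L^2(M_1)\otimes_BL^2(M_1)$ is $M_1$-$(Q\cap M_1)$-bimodular, so it vanishes. Evaluating on vectors $1\otimes\xi$ gives $e_{M_1}T_1^{1/2}e_{M_1}=0$. By positivity, $L^2(M_1)\subset K_1$, and therefore $\xi_\varphi\in H_0$. Apply (3) with $v=v'=1$.

*(b).* The polar decomposition of $W_1$ embeds $H_0^\perp$ in $L^2(M_1)\otimes_BL^2(M)$. As a normal left $M_1$-module, $H_0$ is the orthogonal sum of the ranges of $M_1$-linear isometries $U_j:L^2(M_1)p_j\to H_0$, for suitable projections $p_j\in M_1$.

Formula (2) also holds for vectors in $L^2(M_1)$. Consequently $x\zeta\mapsto xU_j\zeta$, for $x\in M$ and $\zeta\in L^2(M_1)p_j$, extends to a left $M$-linear isometry $L^2(M)p_j\to L^2(M)$. This isometry is right multiplication by a partial isometry $v_j\in M$ with $v_jv_j^*=p_j$.

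Thus $H_0=\bigoplus_jL^2(M_1)v_j$, and (3) gives $v_jQv_l^*\subset M_1$. For $j\ne l$, the vector $\xi_\varphi v_jv_l^*$ lies in $L^2(M_1)$ and is orthogonal to it. Hence $v_jv_l^*=0$. ∎

**Lemma 3.2.** *Let $A_0\subset A\subset M_1$. If $A_0$ is with expectation in $M_1$ and $A_0\npreceq_{M_1}B$, then $A$ is non-split over $B$.*

*Proof.* By [BH, Theorem 2], the existence of a nonzero normal $A_0$-bimodular completely positive map $\langle M_1,B\rangle\to A_0$ implies $A_0\preceq_{M_1}B$.

Let $S:L^2(M_1)\otimes_BL^2(M_1)\to L^2(M_1)$ be bounded and $M_1$-$A$-bimodular. Then
$$X\longmapsto e_{A_0}S(X\otimes1)S^*e_{A_0}\in e_{A_0}\langle M_1,A_0\rangle e_{A_0}\cong A_0$$
is a normal $A_0$-bimodular completely positive map on $\langle M_1,B\rangle$, so it is zero. Taking $X=1$ shows that $S^*$ vanishes on $L^2(A_0)$. This subspace is cyclic for $M_1$, so $S=0$. ∎

*Proof of Proposition D.* Being non-split passes to larger subalgebras. So Propositions 2.2 and 3.1 give one implication.

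Conversely, let $S:L^2(M_1)\otimes L^2(M_1)\to L^2(M_1)$ be nonzero, bounded and $M_1$-$A$-bimodular. Choose an orthonormal basis $(\delta_j)$ of the second tensor factor. There are $r_j\in M_1$, not all zero, with $S(\zeta\otimes\delta_j)=\zeta r_j$ and $\sum_j r_j^*r_j$ bounded.

The same formula defines a bounded left $M$-linear map $\widetilde S:L^2(M)\otimes L^2(M_1)\to L^2(M)$. It is right $A$-linear, because it extends $S$ and $ML^2(M_1)$ is total in $L^2(M)$.

Choose $0\ne y=y^*\in M_2^\circ$ and put $c=\sum_jr_j^*yr_j$. Then $\rho(c)=\widetilde S(\rho(y)\otimes1)\widetilde S^*$ commutes with $\rho(A)$. So $c=c^*\in A'\cap M$, and $E_{M_1}(c)=0$. For $a\in M_1$, freeness gives
$$\varphi(yaca^*)=\varphi(y^2)\sum_j|\varphi(r_ja^*)|^2.$$
Taking $a$ to be a nonzero $r_j$ shows that $c\neq0$. Hence $c\notin M_1$.

Finally, $Q=W^*(A,c)$ is amenable. Indeed, its commutant is the fixed point algebra of the $\mathbb R$-action $\operatorname{Ad}e^{itc}$ on the injective algebra $A'$. ∎

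## 4. Away from the components, a pair forces amenability

This section does not use embeddability. We write $\hat x$ for the image of $x\in M$ in $L^2(M)$, and use two facts about tracial free products.

* On the algebraic free product, the projection onto the span of the reduced words of length $\ell\ge1$ has norm at most $4\ell$ for the operator norm [RX, Section 3].
* For $0<r<1$ there is a normal ucp map $\theta_r:M\to M$ that multiplies reduced words of length $\ell$ by $r^\ell$. It is the free product of the maps $r\,\mathrm{id}+(1-r)\tau$ [BD]. As $r\to1$, $\theta_r(x)\to x$ strongly.

**Proposition 4.1.** *Let $M=M_1*M_2$ be tracial with separable predual, and let $N\subset M$ have a ping-pong pair. If $z\in N'\cap M$ is a nonzero projection with $Nz\npreceq_MM_i$ for $i=1,2$, then $Nz$ is amenable.*

*Proof.* Compress $T_1,T_2$ to the $M$-$N$-bimodule $H=L^2(M)z$, keeping the same notation. The defining properties and Lemma 2.1 remain valid on $H$.

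Choose σ-weakly dense unital $*$-subalgebras $\mathcal A_i\subset M_i$ of at most countable dimension. By Gram–Schmidt, $\mathcal A_i$ has a $\tau$-orthonormal linear basis $\{1\}\cup O_i$. In this proof, a *word* is a product of letters taken alternately from $O_1$ and $O_2$. The words, including $1$, form an orthonormal basis of $L^2(M)$. They also form a linear basis of the $*$-algebra $\mathcal A$ generated by $\mathcal A_1$ and $\mathcal A_2$.

For $n\ge1$, let $\mathcal W_{n,i}$ be the set of words of length $n$ ending in $O_i$. Put $\mathcal W_{0,i}=\{1\}$.

**Step 1: the defects vanish.** Define
$$D_i=1-W_iW_i^*=T_{i'}-\sum_{x\in O_i}xT_ix^*.$$
By Lemma 2.1, $D_i$ is positive and commutes with $M_i$ and $\rho(N)$. Put
$$S_n=\sum_i\sum_{w\in\mathcal W_{n,i}}wT_iw^*.$$
Then $S_0=1$. Substituting $T_i=D_{i'}+\sum_{x\in O_{i'}}xT_{i'}x^*$ shows inductively that these sums converge strongly and that
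$$S_n=S_{n+1}+\sum_i\sum_{w\in\mathcal W_{n,i'}}wD_iw^*.\tag{4}$$

The adjoints of the words in $\bigcup_{n\ge0}\mathcal W_{n,i'}$ form an orthonormal basis of $L^2(M)$ as a left $M_i$-module. Extend $D_i$ by zero to $L^2(M)$. By (4), the canonical trace on the commutant of $M_i$ satisfies
$$\operatorname{Tr}(D_i)=\sum_{n\ge0}\sum_{w\in\mathcal W_{n,i'}}\langle wD_iw^*\hat1,\hat1\rangle\le1.$$
If $D_i\ne0$, a spectral projection of $D_i$ gives a nonzero $M_i$-$Nz$-subbimodule of $L^2(M)z$ with finite left $M_i$-dimension. By Popa's criterion [P2, Section 2], this means $Nz\preceq_MM_i$, contrary to the hypothesis. So $D_1=D_2=0$, and $S_n=1$ for all $n$.

**Step 2: averaging along rays.** For $n\ge1$ define right $N$-linear maps
$$V_{n,i}:H\to L^2(M)\otimes H,\qquad V_{n,i}\xi=\sum_{w\in\mathcal W_{n,i}}\hat w\otimes T_i^{1/2}w^*\xi.$$
Their ranges are mutually orthogonal, and $\sum_iV_{n,i}^*V_{n,i}=S_n=1$. Hence
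$$\Phi_L(x)=\frac1L\sum_i\sum_{m,n=1}^LV_{m,i}^*(x\otimes1)V_{n,i}$$
is the compression of $x\otimes1$ by a right $N$-linear isometry $H\to L^2(M)\otimes(H\oplus H)$. In particular, $\Phi_L$ is normal and ucp, and
$$\Big\|\sum_j\Phi_L(x_j)\rho(y_j)\Big\|_{\mathbb B(H)}\le\Big\|\sum_jx_j\otimes y_j^{\rm op}\Big\|_{\min}\qquad(x_j\in M,\ y_j\in Nz).\tag{5}$$

Let $x$ be a linear combination of words of length $\ell\ge1$. If $n>\ell$ and $w\in\mathcal W_{n,i}$, then $xw$ is a linear combination of words in the sets $\mathcal W_{m,i}$ with $|m-n|\le\ell$. The index $i$ is unchanged, because cancellation cannot reach the last letter. Therefore
$$\sum_{|m-n|\le\ell}V_{m,i}^*(x\hat w\otimes\eta)=xwT_i^{1/2}\eta\qquad(\eta\in H).$$
Also, for all $m,n$, we have $V_{m,i}^*(x\otimes1)V_{n,i}=0$ if $|m-n|>\ell$. So for $\ell<n\le L-\ell$,
$$\sum_i\sum_{m=1}^LV_{m,i}^*(x\otimes1)V_{n,i}=xS_n=x|_H.$$
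There are at most $2\ell$ other values of $n$ in $\{1,\dots,L\}$. For each of them, the left side has norm at most $(2\ell+1)\|x\|$. Thus
$$\|\Phi_L(x)-x|_H\|\le\frac{4\ell(\ell+1)}L\|x\|.$$

**Step 3: passing to all of $M$.** Decompose an arbitrary $x\in\mathcal A$ by length and use the bound from [RX]. This gives
$$\|\Phi_L(\theta_r(x))-\theta_r(x)|_H\|\le\frac{16}{L}\Big(\sum_{\ell\ge1}r^\ell\ell^2(\ell+1)\Big)\|x\|.$$
All the maps involved are normal. By Kaplansky's density theorem, the inequality therefore holds for every $x\in M$.

Apply (5) to the elements $\theta_r(x_j)$, and use that $\theta_r\otimes\mathrm{id}$ is contractive for the minimal norm. Letting $L\to\infty$ and then $r\to1$ gives
$$\Big\|\sum_jx_j\rho(y_j)\Big\|_{\mathbb B(H)}\le\Big\|\sum_jx_j\otimes y_j^{\rm op}\Big\|_{\min}.$$
Take $x_j\in Nz$ and restrict to $L^2(Nz)\subset H$. The left-right representation of $Nz$ is then continuous for the minimal tensor norm. This is a standard characterization of amenability [Co]. ∎

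## 5. Zero entropy gives a pair

**Proposition 5.1.** *In the embeddable case, every $N\subset M$ with $h(N:M)\le0$ has a ping-pong pair.*

### Quoted results

Choose sequences of self-adjoint contractions $a$, $b$ and $c=(c_j)$ that generate $M_1$, $M_2$ and $N$ respectively. Put $y=(a,b)$. Matrices carry the normalized trace $\operatorname{tr}$ and its norm $\|\cdot\|_2$.

**Entropy.** Let $\Sigma$ be a finite set of noncommutative polynomials and let $\delta>0$. Denote by $\Gamma_d(\Sigma,\delta)$ the set of tuples $(C,Y)$ of self-adjoint $d\times d$ contractions, indexed like $(c,y)$, such that
$$|\operatorname{tr}p(C,Y)-\tau(p(c,y))|<\delta\qquad(p\in\Sigma).$$
On $m$-tuples of matrices use the pseudometric
$$\operatorname{dist}(C,C')=\min_{v\in U(d)}\max_{j\le m}\|C_j-vC'_jv^*\|_2.$$
The definition of $h$, which is independent of the generators ([H1]; [HJK1, Appendix]), gives the following when $h(N:M)\le0$.

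> **(E)** For all $m$ and all $\varepsilon,\gamma>0$ there are $\Sigma$ and $\delta$ such that, for all large $d$, the set $\{(C_1,\dots,C_m):(C,Y)\in\Gamma_d(\Sigma,\delta)\}$ is covered by at most $e^{\gamma d^2}$ dist-balls of radius $\varepsilon$.

**Concentration.** A GUE matrix $X$ of size $d$ has density proportional to $\exp(-d^2\|X\|_2^2/2)$. If a real function $\phi$ is $\lambda$-Lipschitz for $\|\cdot\|_2$, Gaussian concentration gives
$$\mathbb P(|\phi(X)-\mathbb E\phi(X)|>\varepsilon)\le2e^{-d^2\varepsilon^2/(2\lambda^2)}.\tag{6}$$
We also use that $\|f(x)-f(x')\|_2\le\operatorname{Lip}(f)\|x-x'\|_2$ for Lipschitz $f:\mathbb R\to\mathbb C$ and self-adjoint elements $x,x'$ of a tracial algebra.

**Strong convergence** (Belinschi–Capitaine [BeC]; see also [CGH]).

> **(S)** Let $X_1,\dots,X_r,X'_1,\dots,X'_r$ be independent GUE matrices of size $n$, and let $s_1,\dots,s_r$ be a free semicircular family. As $n\to\infty$, the norm of any polynomial in $X_t\otimes1$ and $1\otimes X'_t$ converges in probability to the norm of the same polynomial in $s_t\otimes1$ and $1\otimes s_t$, taken in $C^*(s)\otimes_{\min}C^*(s)$.

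As usual, this convergence extends to matrix coefficients of fixed size and to continuous functional calculus.

### Proof of Proposition 5.1

**Step 1: the model.** By embeddability, there are sequences $a^{(k)},b^{(k)}$ of self-adjoint contractions in $\mathbb M_k$ that converge in moments to $a$ and $b$ respectively as $k\to\infty$.

Let $F$ be the distribution function of the semicircle law, and put $g=e^{2\pi iF}$. This function is Lipschitz and maps a standard semicircular element to a Haar unitary. For a unital $C^*$-algebra $D$ and a self-adjoint $X\in\mathbb M_k\otimes D$, define
$$Y_k(X)=\big(a^{(k)}\otimes1,\ g(X)(b^{(k)}\otimes1)g(X)^*\big).$$

Let $X,X'$ be independent GUE matrices of size $d=kn$. Let $\sigma_1,\dots,\sigma_{k^2}$ be a self-adjoint basis of $\mathbb M_k$, orthonormal for the unnormalized trace. Then $X=k^{-1/2}\sum_t\sigma_t\otimes X_t$, where the $X_t$ are independent GUE matrices of size $n$. The same holds for $X'$. Put
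$$\mathcal C_k=\mathbb M_k\otimes C^*(s_1,\dots,s_{k^2}),\qquad s^{(k)}=k^{-1/2}\sum_t\sigma_t\otimes s_t,\qquad y^{(k)}=Y_k(s^{(k)}).$$

By Voiculescu's asymptotic freeness theorem [Vo], $s^{(k)}$ is semicircular and free from $\mathbb M_k$. For fixed $k$, the moments of $Y_k(X)$ converge in probability to those of $y^{(k)}$.

The algebras $\mathbb M_k$ and $g(s^{(k)})\mathbb M_kg(s^{(k)})^*$ are free. Hence $y^{(k)}\to y$ in moments. Since the trace of $\mathcal C_k$ is faithful, these two algebras generate the reduced free product $\mathbb M_k*\mathbb M_k$. We represent it faithfully on its $L^2$-space $\mathcal F_k$. Let $\Lambda_i^{(k)}\in\mathbb B(\mathcal F_k)$ be the projections of Section 2 for this free product.

Transposition identifies $\mathbb M_n^{\rm op}$ with $\mathbb M_n$ and preserves the GUE law. Also, $(s_t^{\rm op})$ is a free semicircular family. So (S) gives, for fixed $k$ and finitely many polynomials $p_r,q_r$,
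$$\Big\|\sum_rp_r(Y_k(X))\otimes q_r(Y_k(X'))^{\rm op}\Big\|\longrightarrow\Big\|\sum_rp_r(y^{(k)})\otimes q_r(y^{(k)})^{\rm op}\Big\|_{\min}\tag{7}$$
in probability as $n\to\infty$.

Call an event *typical* if, for every sufficiently large $k$, its probability tends to one as $n\to\infty$. Finite intersections of typical events are typical. Any finitely many moments of $Y_k(X)$ and of $Y_k(X')$ are typically as close as we like to those of $y$. By uniform approximation, the same holds for traces of expressions involving continuous functional calculus.

**Step 2: the two models are almost conjugate on $N$.** Choose self-adjoint polynomials $p_{j,m}$ with $\|p_{j,m}(y)-c_j\|_2\le1/m$. Put $f_{j,m}=\kappa\circ p_{j,m}$, where $\kappa(t)=\max(-1,\min(t,1))$. The values of $f_{j,m}$ are self-adjoint contractions, and
$$\|f_{j,m}(y)-c_j\|_2\le1/m.$$

Fix $m$, and put $\varepsilon=1/m$ and $G(X)=(f_{j,m}(Y_k(X)))_{j\le m}$. We claim that typically
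$$\operatorname{dist}(G(X),G(X'))\le10/m.\tag{8}$$

The coordinates of $G$ have a common Lipschitz constant $\lambda>0$ that is independent of $k$ and $n$. This holds because $g$ and $\kappa$ are Lipschitz and the polynomials are evaluated on contractions.

Apply (E) with $\gamma=\varepsilon^2/(4\lambda^2)$. We obtain $\Sigma$, $\delta$ and, for large $d$, a set $\Omega_d$ of at most $e^{\gamma d^2}$ centers. By (6) and a union bound, outside an event of probability at most $4e^{-\gamma d^2}$ we have
$$|\operatorname{dist}(G(X),C)-\operatorname{dist}(G(X'),C)|\le2\varepsilon\qquad\text{for all }C\in\Omega_d.\tag{9}$$

Choose $m'\ge m$ so large that the $\Sigma$-moments of $((f_{j,m'}(y))_j,y)$ are within $\delta/2$ of those of $(c,y)$. Write $Y=Y_k(X)$. Typically,
$$((f_{j,m'}(Y))_j,Y)\in\Gamma_d(\Sigma,\delta)\quad\text{and}\quad\max_{j\le m}\|f_{j,m'}(Y)-f_{j,m}(Y)\|_2\le3\varepsilon.$$
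Then $\operatorname{dist}(G(X),C)\le4\varepsilon$ for some $C\in\Omega_d$. By (9), $\operatorname{dist}(G(X'),C)\le6\varepsilon$. This proves (8).

**Step 3: passing to an ultraproduct.** For each $m$, choose first $k_m\ge m$, then $n_m$, and then one realization of $(X,X')$. Put $Z_m=Y_{k_m}(X)$ and $Z'_m=Y_{k_m}(X')$. By imposing finitely many typical conditions at each stage, we arrange the following.

1. Both $Z_m$ and $Z'_m$ converge in moments to $y$.
2. For $j,l\le m$ and $Z\in\{Z_m,Z'_m\}$, we have $\|f_{j,m}(Z)-f_{j,l}(Z)\|_2\le3/l$.
3. There is a unitary $v_m$ with $\|f_{j,m}(Z_m)v_m-v_mf_{j,m}(Z'_m)\|_2\le10/m$ for $j\le m$.
4. For every finite family $(p_r,q_r)$, the difference between the two norms in (7), at stage $m$, tends to zero as $m\to\infty$.

For item 4 it suffices to treat the countably many families with coefficients in $\mathbb Q(i)$.

Let $\mathcal M=\prod_\omega\mathbb M_{k_mn_m}$ be the tracial ultraproduct, and let $v=(v_m)\in\mathcal M$. By item 1, there are trace-preserving embeddings $\Theta,\Theta':M\to\mathcal M$ sending $y$ to $(Z_m)$ and $(Z'_m)$ respectively. Items 2 and 3 give
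$$\|\Theta(f_{j,l}(y))v-v\Theta'(f_{j,l}(y))\|_2\le16/l.$$
Letting $l\to\infty$ gives $\Theta(c_j)v=v\Theta'(c_j)$ for all $j$. Hence
$$\Theta(x)v=v\Theta'(x)\qquad(x\in N).\tag{10}$$

**Step 4: constructing the pair.** Form the $C^*$-ultraproduct
$$\mathcal D=\prod\nolimits_\omega\big(\mathbb B(\mathcal F_{k_m})\otimes_{\min}\mathcal C_{k_m}^{\rm op}\big).$$
For polynomials $p,q$, let $\iota(p,q)\in\mathcal D$ be the class of $(p(y^{(k_m)})\otimes q(y^{(k_m)})^{\rm op})_m$. These elements span a unital $*$-subalgebra.

At stage $m$, the left side of (7) is the norm of the operator $\xi\mapsto\sum_rp_r(Z_m)\xi q_r(Z'_m)$ on $L^2(\mathbb M_{k_mn_m})$. So item 4 shows that
$$\iota(p,q)\longmapsto\big[\xi\mapsto\Theta(p(y))\,\xi\,\Theta'(q(y))\big]$$
defines a contractive unital $*$-homomorphism from this subalgebra to $\mathbb B(L^2(\mathcal M))$. By Arveson's theorem it extends to a ucp map $\Psi:\mathcal D\to\mathbb B(L^2(\mathcal M))$. Every $\iota(p,q)$ lies in the multiplicative domain of $\Psi$.

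Put
$$\widetilde T_i=\Psi\big((\Lambda_i^{(k_m)}\otimes1)_m\big).$$
These operators are positive and have sum $1$. They commute with each $\Psi(\iota(1,q))$, and hence with the right action of $\Theta'(M)$.

Let $x_j=p_j(a)$ be finitely many polynomials in $a$. Inequality (1) for $\Lambda_1^{(k_m)}$ gives
$$\Big\|\sum_j\Theta(x_j)\widetilde T_1\Theta(x_j)^*\Big\|\le\lim_\omega\big\|[\operatorname{tr}((p_j^*p_l)(a^{(k_m)}))]_{j,l}\big\|=\big\|[\tau(x_j^*x_l)]_{j,l}\big\|.$$
This extends to arbitrary $x_j\in M_1$ by Kaplansky's density theorem. Indeed, under bounded $*$-strong approximation, the operators on the left converge weakly and the scalar matrices on the right converge in norm. The same argument applies to $\widetilde T_2$ and $M_2$.

Finally, define an isometry $I:L^2(M)\to L^2(\mathcal M)$ by $I\hat x=\Theta(x)v$. It intertwines the left action of $M$ with that of $\Theta(M)$. By (10), it intertwines the right action of $N$ with that of $\Theta'(N)$. Therefore $T_i=I^*\widetilde T_iI$ is a ping-pong pair for $N$. ∎

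## 6. Proofs of the main statements

Theorem A follows from Propositions 5.1 and 4.1. Theorem C follows from Propositions 2.2, 5.1 and 3.1.

For Corollary B we use three properties of 1-bounded entropy from [H1]; see also [HJK1, Section 2].

* **(H1)** If $N$ is amenable, then $h(N:M)\le0$.
* **(H2)** If $N_1\cap N_2$ is diffuse, then $h(N_1\vee N_2:M)\le h(N_1:M)+h(N_2:M)$.
* **(H3)** If $P$ is diffuse and maximal among subalgebras with $h(P:M)\le0$, then $L^2(M)\ominus L^2(P)$ embeds in a multiple of $L^2(P)\otimes L^2(P)$ [H1, Theorem 3.8].

*Proof of Corollary B.*

(1) Suppose $P\subset N\subset M$ and $h(N:M)\le0$. Since $P\npreceq_MM_i$, also $N\npreceq_MM_i$, for $i=1,2$. By Theorem A, $N$ is amenable, so $N=P$.

By (H1) and (H2), this applies to $N=P\vee Q$, and gives $Q\subset P$. It also shows that $P$ is maximal among subalgebras of nonpositive entropy. The algebra $P$ is diffuse, since a minimal projection would give $P\preceq_MM_1$. So (H3) gives the last assertion.

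(2) Let $Q_1,Q_2$ be amenable with diffuse intersection, and suppose that $N=Q_1\vee Q_2$ is not amenable. Choose a nonzero central projection $z\in N$ such that $Nz$ has no amenable direct summand. By (H1), (H2) and Theorem A, $Nz\preceq_MM_i$ for some $i$.

By [P2, Section 2], there are a projection $p\in\mathbb M_n(M_i)$, a unital normal $*$-homomorphism $\pi:Nz\to p\,\mathbb M_n(M_i)\,p$ and a nonzero partial isometry $v\in z\,\mathbb M_{1,n}(M)\,p$ with $xv=v\pi(x)$ for all $x\in Nz$. The algebras $\pi(Q_1z)$ and $\pi(Q_2z)$ are amenable and have diffuse intersection. They generate $\pi(Nz)$, which is isomorphic to a nonzero direct summand of $Nz$ and so is not amenable.

(3) Suppose that $M$ fails the property, and continue the argument of (2). The algebra $M_i$ cannot be amenable, so it is a $\mathrm{II}_1$ factor with the Peterson–Thom property.

The projection $v^*v$ commutes with the diffuse algebra $\pi(Nz)$. Since $L^2(M)\ominus L^2(M_i)$ is a multiple of the coarse $M_i$-bimodule, it follows that $v^*v\in\mathbb M_n(M_i)$. After cutting $\pi$ by this projection, we may assume $p=v^*v$. Then $(\operatorname{Tr}\otimes\tau)(p)\le1$, so $p\,\mathbb M_n(M_i)\,p\cong qM_iq$ for a projection $q\in M_i$.

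Transport the two amenable algebras from (2) to $qM_iq$. If $q\ne1$, add to both the same diffuse abelian subalgebra of $(1-q)M_i(1-q)$ as a direct summand. The resulting pair contradicts the Peterson–Thom property of $M_i$. ∎
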